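\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\theoremstyle{plain}
\newtheorem*{utheorem}{Theorem}
\newtheorem*{ucorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\F{{\sf k}}
\def\m{{\mathfrak m}}
\def\eps{\varepsilon}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\corank}{corank}

\title{Strong Lefschetz free extensions of complete intersections and Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Standard graded Artinian complete intersections in characteristic zero are conjectured to have the strong Lefschetz property. We show that this is true up to free extension: every graded Artinian complete intersection, of any codimension and with any weights and degrees, has a free extension that is a standard graded, strong Lefschetz complete intersection. More generally, we determine which graded Artinian Gorenstein algebras have a strong Lefschetz free extension with symmetric Hilbert function (Theorem~\ref{mainthm}). The criterion is an inequality for the Hilbert series of the graded ideals. When it holds, the fiber may be chosen to be a strong Lefschetz complete intersection.

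It follows that the conjecture is equivalent to a converse, for complete intersections, of the free extension theorem of T.~Harima and J.~Watanabe.
\end{abstract}

\section{Introduction}
Let $\F$ be a field of characteristic zero, and let $A$ be a graded Artinian algebra with $A_0=\F$, maximal ideal $\m_A$ and socle degree $j_A$. We do not assume that $A$ is \emph{standard graded}, that is, generated by $A_1$. The algebra $A$ is \emph{strong Lefschetz} (SL) if for some $\ell\in A_1$ every map $\times\ell^k\colon A_i\to A_{i+k}$ has maximal rank. A graded Artinian $A$-algebra $C$ is a \emph{free extension} of the base $A$, with fiber $B=C/\m_AC$, if it is free as an $A$-module.

The central problem on this property, which goes back to \cite{RRR}, is the conjecture that every standard graded Artinian complete intersection is SL. It is known for monomial, hence for general, complete intersections \cite{St}, in codimension two, and for special families such as those of \cite{HW,HWW,JMMW}. For arbitrary complete intersections the results concern weaker properties. The case $k=1$ holds in codimension three \cite{HMNW}, and it holds up to degree $(3d-1)/2$ when all the equations have degree $d$ \cite{BMMN}.

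Many of the known cases come from a theorem of T.~Harima and J.~Watanabe: a free extension is SL when its base and fiber are SL with symmetric Hilbert functions. A.~Iarrobino, P.~Macias Marques and C.~McDaniel \cite{IMM} explained this by showing that $C$ is a deformation of $A\otimes B$, so that its generic Jordan type dominates that of the tensor product. The inequality can be strict, and there are SL free extensions whose base or fiber is not SL \cite{HW,IMM,MCIM}. In the examples of these papers where the base fails, it is not standard graded.

We ask how much can be gained in this way: which Gorenstein algebras have a SL free extension? Write $H_M(t)=\sum_i(\dim M_i)t^i$. For a graded ideal $J$ of $A$ define the polynomial
\[
S_J(t)=\frac{t^{j_A}H_J(1/t)-H_J(t)}{1-t}.
\]
We call a Gorenstein algebra $A$ \emph{stable} if $S_J(t)>0$ for $0\le t\le 1$ and for every graded ideal $J\ne 0,A$. At $t=1$ this says that the average degree of $J$ exceeds that of $A$.

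\begin{utheorem}(Theorem \ref{mainthm} below)
For a graded Artinian Gorenstein algebra $A$ the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $A$ has a SL free extension with symmetric Hilbert function.
\item $A$ has a standard graded SL free extension whose fiber is a SL complete intersection.
\item $A$ is stable.
\end{enumerate}
\end{utheorem}

\begin{ucorollary}(Theorem \ref{CIthm} below)
Every graded Artinian complete intersection has a free extension $C$ such that $C$ and its fiber are standard graded SL complete intersections.
\end{ucorollary}

We do not prove the conjecture itself. The Corollary shows that it is equivalent to descent of the SL property along free extensions of complete intersections (Corollary~\ref{descentcor}), a case of the question of J.~Watanabe discussed in \cite[\S 3.2]{IMM}. We also find that every regular sequence of given degrees, in a suitable number of variables, is completed by general forms to a SL complete intersection (Corollary~\ref{generalcor}). Examples~\ref{perazzoex} and~\ref{unstableex} show that a stable algebra need not be SL, and that a Gorenstein algebra need not be stable.

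Here is the plan of the proof. Inequalities for ideals are known to produce isomorphisms $A_i^d\to A_{j_A-i}^d$ given by \emph{matrices} over $A$ (Theorem~\ref{ncthm}). In Section~\ref{stablesec} we reduce to the case where such matrices exist. The main work, in Section~\ref{constructsec}, is to obtain the effect of general matrices from multiplication in a commutative algebra, in all degrees at once, and with a complete intersection as fiber. Up to adjoining roots, the algebra we construct is the quotient of $A\otimes R_Z$ by one general form, where $R_Z$ is the coordinate ring of an explicit finite set of points.

\subsection{Free extensions}
We use two known results.

\begin{theorem}\label{HWthm}\cite[Theorem 6.1]{HW}
Let $C$ be a free extension of $A$ with fiber $B$, with arbitrary gradings. If $A$ and $B$ are SL and have symmetric Hilbert functions, then $C$ is SL.
\end{theorem}

The second comes from the theory of matrix semi-invariants. See \cite[\S\S 1.2--1.4]{IQS} for its history and for a bound on $d$.

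\begin{theorem}\label{ncthm}
Let $U,U'$ be vector spaces of dimension $n$. Let $\mathcal B\subset\mathrm{Hom}(U,U')$ be a subspace such that $\dim\mathcal BW\ge\dim W$ for each subspace $W\subset U$. Then, for an integer $d$ depending only on $n$, some $d\times d$ matrix with entries in $\mathcal B$ is an isomorphism $U^d\to (U')^d$.
\end{theorem}

\begin{definition}
An \emph{admissible extension} of $A$ is an algebra
\[
C=A[y_1,\ldots,y_r]/(g_1,\ldots,g_r),
\]
where the $y_i$ have positive degrees, the $g_i$ are homogeneous, and their images in $\F[y_1,\ldots,y_r]$ form a regular sequence with SL quotient.
\end{definition}

By the local criterion for flatness, such a $C$ is a free extension of $A$. It is Gorenstein if $A$ is, and it is a complete intersection if $A$ is. A composite of admissible extensions is admissible: its fiber is a free extension of the first fiber by the second, so Theorem~\ref{HWthm} applies.

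For $q\in A_w$ with $w\ge1$, the \emph{root extension} $A[x]/(x^w-q)$, where $\deg x=1$, is admissible. Taking roots of a set of generators makes any algebra standard graded.

\subsection{Stable and balanced algebras}
Let $A$ be Gorenstein of socle degree $\sigma$. We have
\begin{equation}\label{Seq}
S_J(t)=\sum_{a<\sigma/2}(\dim J_{\sigma-a}-\dim J_a)(t^a+t^{a+1}+\cdots+t^{\sigma-a-1}).
\end{equation}
Thus $S_0=S_A=0$. Every other graded ideal contains the socle and not $1$, so it has $S_J(0)=1$. We call $A$ \emph{balanced} if $\dim J_a\le\dim J_{\sigma-a}$ for all graded ideals $J$ and all $a<\sigma/2$. A SL algebra is balanced, and by \eqref{Seq} a balanced algebra is stable.

\section{Stability and free extensions}\label{stablesec}
We first show that stability is necessary. We then show that a stable algebra has an admissible extension that is standard graded and balanced. In this section $A$ is Gorenstein of socle degree $\sigma$.

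\begin{proposition}\label{necprop}
If $A$ has a SL free extension $C$ with symmetric Hilbert function, then $A$ is stable.
\end{proposition}
\begin{proof}
Let $B$ be the fiber and let $J\ne0,A$. By freeness $H_C=H_AH_B$ and $H_{JC}=H_JH_B$. So $H_B$ is symmetric, and $S_{JC}=S_JH_B$. For $a<j_C/2$, a power of a Lefschetz element maps $(JC)_a$ injectively into $(JC)_{j_C-a}$. Hence all terms of \eqref{Seq} for the ideal $JC\subset C$ are nonnegative on $[0,1]$. The term $a=0$ is positive there, so $S_J$ is positive there too.
\end{proof}

\begin{lemma}\label{rootlem}
A root extension $A'=A[x]/(x^w-q)$ of a stable algebra is stable.
\end{lemma}
\begin{proof}
Let $I\ne 0,A'$ be a graded ideal. For $0\le i<w$ let $J^i\subset A$ consist of the coefficients of $x^i$ in the elements of $I$ of $x$-degree at most $i$. These are graded ideals, $J^0\subset\cdots\subset J^{w-1}$, and $H_I=\sum t^iH_{J^i}$. Put $H_i^*=t^\sigma H_{J^i}(1/t)$ and $i'=w-1-i$. Then
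\[
S_I=\sum_i t^iS_{J^i}+\sum_{i<i'}\frac{t^i-t^{i'}}{1-t}\,(H^*_{i'}-H^*_i).
\]
For $0<t\le1$ all terms are nonnegative. They all vanish only if $J^0=J^{w-1}$ and this ideal is $0$ or $A$, which would give $I=0$ or $A'$. Finally $S_I(0)=1$.
\end{proof}

The first step of the next proof is the argument of G.~P\'olya for forms that are positive on an orthant.

\begin{proposition}\label{cubeprop}
If $A$ is standard graded and stable, then
$A'=A[x_1,\ldots,x_N]/(x_1^2,\ldots,x_N^2)$
is balanced for all large $N$.
\end{proposition}
\begin{proof}
Throughout, $0\le j<n$ and $j+n=\sigma+N$.

\smallskip\noindent{\it Step 1.} For $N$ large, every graded ideal $J\subset A$ satisfies
\begin{equation}\label{polyaeq}
\sum_{a=0}^\sigma\binom N{j-a}\dim J_a\le\sum_{a=0}^\sigma\binom N{n-a}\dim J_a.
\end{equation}
There is equality for $J=0,A$, so let $J$ be another ideal. Using falling factorials, $\binom N{n-a}=\frac{N!}{n!\,j!}(n)_a(j)_{\sigma-a}$. So the right side minus the left side is a positive multiple of $P(n,j)$, where
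\[
P(X,Y)=\sum_a\bigl((X)_a(Y)_{\sigma-a}-(Y)_a(X)_{\sigma-a}\bigr)\dim J_a.
\]
By antisymmetry $P=(X-Y)Q$. The leading form $Q_0$ of $Q$ has degree $\sigma-1$, and $Q_0(1,t)=S_J(t)$ is positive on $[0,1]$. Hence $Q(n,j)>0$ once $n+j$ is large. Only finitely many Hilbert functions of ideals occur, so \eqref{polyaeq} follows.

\smallskip\noindent{\it Step 2.} Let $I\subset A'$ be a graded ideal, and fix a monomial order. For $E\subset\{1,\ldots,N\}$, let $J^E\subset A$ consist of the coefficients of $\prod_{i\in E}x_i$ in the elements of $I$ that involve no larger monomial. The $J^E$ are graded ideals, they increase with $E$, and $\dim I_j=\sum_E\dim (J^E)_{j-|E|}$. We must show $\dim I_j\le\dim I_n$. By averaging over the maximal chains of subsets, it suffices to prove
\begin{equation}\label{chaineq}
\sum_{a=0}^\sigma\binom N{j-a}\dim (J^{j-a})_a\le\sum_{a=0}^\sigma\binom N{n-a}\dim (J^{n-a})_a
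\end{equation}
for every chain of graded ideals $J^0\subset\cdots\subset J^N$ of $A$. We extend the chain to all integer indices by repeating its end terms.

By Step 1, \eqref{chaineq} holds if there is a graded ideal $J$ with $(J^{j-a})_a\subset J_a\subset(J^{n-a})_a$ for all $a$. When $n-j\ge\sigma$ we take $J=J^j$. When $(J^{j-a})_a=(J^{n-a})_a$ for all $a$, these spaces themselves form an ideal, since
\[
A_1\cdot(J^{j-a})_a\subset (J^{j-a})_{a+1}\subset(J^{n-a-1})_{a+1}.
\]
In the remaining case $n-j<\sigma$ and $\sum_a\dim(J^{j-a})_a<\sum_a\dim(J^{n-a})_a\le\dim A$. All the indices $j-a$, $n-a$ are then within $\sigma$ of $N/2$. The ratios of the binomial coefficients in \eqref{chaineq} thus tend uniformly to $1$, and \eqref{chaineq} holds for large $N$.
\end{proof}

\section{Constructing a strong Lefschetz free extension}\label{constructsec}
Until Theorem~\ref{mainthm} we assume that $A$ is standard graded, Gorenstein and balanced, of socle degree $\sigma\ge1$. Let $\int\colon A\to\F$ be a nonzero functional vanishing on $A_{<\sigma}$, and let $\bar f$ be the reduction of $f$ modulo $\m_A$. Under the pairing $\int fg$ we have $A_{\le a}^\perp=A_{\le\sigma-1-a}$. All the integers chosen in this section depend only on the Hilbert function of $A$.

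If $\Lambda$ is presented as a quotient of a weighted polynomial ring over $A$, by an ideal that need not be homogeneous, we write $F_e(\Lambda)$ for the image of the elements of total degree at most $e$. The degree in $A$ counts toward the total.

\subsection{Regular subspaces}
\begin{definition}
Let $W$ be a finite dimensional subspace of a commutative $\F$-algebra $\Lambda$. Each functional $\phi\in\Lambda^*$ gives a bilinear form $(f,g)\mapsto\phi(fg)$ on $W$. The \emph{defect} $\df W$ is the least corank of these forms. We call $W$ \emph{regular} if $\df W=0$.
\end{definition}

The least corank is attained by a general functional, and it is unchanged when $W$ is multiplied by a unit. Our aim is to find a finite dimensional $\Lambda$ for which the spaces $F_e(\Lambda)$ are regular up to the middle degree. Its Rees algebra will yield the SL extension.

For a nondegenerate symmetric form $\psi$, let $\psi^{-1}$ be the dual form. For a functional $\lambda\ne0$, we have $\psi^{-1}(\lambda,\lambda)\ne0$ exactly when $\psi$ is nondegenerate on $\ker\lambda$.

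\begin{lemma}\label{schurlem}
Let $\phi,\psi$ be symmetric bilinear forms on a finite dimensional space $V$, and let $V'$ be the radical of $\psi$. For general $c\in\F$,
\[
\corank(\phi+c\psi)\le\corank(\phi|_{V'}).
\]
The inequality is strict if there is an $h$ in the radical of $\phi|_{V'}$ such that $\lambda=\phi(h,-)\in(V/V')^*$ satisfies $\psi^{-1}(\lambda,\lambda)\ne0$.
\end{lemma}
\begin{proof}
Choose a complement of $V'$, and put $\eps=1/c$. Let $\Psi$ be the matrix of $\psi$ on this complement, $\Phi'$ that of $\phi$ on $V'$, and $M$ the off-diagonal block of $\phi$. The Schur complement of $\phi+c\psi$ on $V'$ is
\[
\Phi'-\eps M^T\Psi^{-1}M+O(\eps^2).
\]
Let $V''\subset V'$ be a complement to the radical of $\Phi'$, and let $\Delta\ne0$ be the determinant of $\Phi'$ on $V''$. The Schur complement has determinant $\Delta+O(\eps)$ on $V''$. It has determinant $-\eps\Delta\,\psi^{-1}(\lambda,\lambda)+O(\eps^2)$ on $V''\oplus\F h$.
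\end{proof}

In particular, for $W\subset\Lambda_1\times\Lambda_2$,
\begin{equation}\label{peeleq}
\df W\le\df\bigl(W\cap(0\times\Lambda_2)\bigr)\quad\text{if the projection of $W$ to $\Lambda_1$ is regular.}
\end{equation}
For example, every subspace of a product of copies of $\F$ is regular.

A symmetric $n\times n$ matrix $\mu$ with entries in $A^*$ defines the form $\sum_{p,q}\mu_{pq}(f_pg_q)$ on $A^n$. The next lemma is the only place where we use that $A$ is balanced.

\begin{lemma}\label{matrixlem}
There is an $n_0\ge2$ such that for all $n\ge n_0$, all $0\le a<\sigma$ and every subspace $U\subset A$, a general symmetric matrix $\mu$ gives a nondegenerate form on $U\oplus A_{\le a}^{\,n-1}$.
\end{lemma}
\begin{proof}
We first find an $r$ such that a general symmetric $r\times r$ matrix is nondegenerate both on $A_{\le a}^r$ and on its hyperplane $\bar f_1=0$.

Let $0<i<\sigma/2$. A subspace $W\subset A_i$ generates an ideal, so $\dim A_{\sigma-2i}W\ge\dim W$. By Theorem~\ref{ncthm} there is a matrix $M_i$ over $A_{\sigma-2i}$ that gives an isomorphism $A_i^d\to A_{\sigma-i}^d$. Taking block sums, we may use one $d$ for all $i$. Put $r=2d$ and
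\[
\mu^{(i)}(f)=\int f\begin{pmatrix}0&M_i\\M_i^T&0\end{pmatrix},\qquad \mu^{(0)}(f)=\bar f\cdot\mathrm{Id}_r.
\]
Then $\mu^{(i)}$ vanishes outside degree $2i$ and is nondegenerate on $A_i^r$.

Let $b=\min(a,\sigma-1-a)$ and $\mu=\sum_{i\le b}\eps^{-2i^2}\mu^{(i)}$. Rescale $A_i^r$ by $\eps^{i^2}$. The block of $\mu$ that pairs $A_i^r$ with $A_{i'}^r$ then vanishes if $i-i'$ is odd, and otherwise is a constant matrix times $\eps^{(i-i')^2/2}$. Letting $\eps\to0$ shows that for general $\eps$ the form is nondegenerate on $A_{\le b}^r$, and on the hyperplane $\bar f_1=0$ there. The form $\int\sum f_pg_p$ on $A_{\le a}^r$ has radical $A_{\le b}^r$. So Lemma~\ref{schurlem}, applied to $A_{\le a}^r$ and to its hyperplane, shows that $r$ has the required property.

Now compare $V'=U\oplus A_{\le a}^{\,l}$ with $V=V'\oplus A_{\le a}^r$. Take general matrices $\phi$ for $V'$ and $\psi$ for the new summand. By Lemma~\ref{schurlem} the general corank on $V$ is at most that on $V'$. Suppose $h\ne0$ is in the radical of $\phi$ on $V'$, say $h_p\ne0$. Since $h_pA/h_p\m_A\cong\F$, there is a $\chi\in A^*$ with $\chi(h_pf)=\bar f$ for all $f$. Extend $\phi$ to $V$ by the symmetric entry $\chi$ between position $p$ and the first new position, and by zeros elsewhere. Then $\phi(h,-)$ is the functional $\bar f_1$ on the new summand, and Lemma~\ref{schurlem} shows that the general corank drops.

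We start with $l<r$, where $\dim V'\le r\dim A$, and add $r$ summands at a time. Thus $n_0=r^2\dim A+1$ suffices.
\end{proof}

\subsection{A polynomial ring}
\begin{lemma}\label{partitionlem}
There is an $N\ge n_0$ such that, for every $j\ge2$, the monomials of degree $j$ in $x_1,\ldots,x_N$ can be partitioned into blocks, each of which has at least $n_0$ elements and a common divisor of degree $j-1$.
\end{lemma}
\begin{proof}
Let $s=\lfloor N/n_0\rfloor$. We first find a set $\mathcal P$ of monomials of degree $j-1$ such that each monomial of degree $j$ has between $1$ and $s$ divisors in $\mathcal P$. Include all monomials that involve fewer than $s$ variables. Include each of the others independently with probability $1/(2n_0)$.

A monomial of degree $j$ involving $l$ variables has $l$ divisors of degree $j-1$, each involving $l$ or $l-1$ variables. If $l<s$ it satisfies the condition. If $l\ge s$, it has no divisor in $\mathcal P$ with probability at most $(1-1/(2n_0))^s$. It can have more than $s$ divisors in $\mathcal P$ only if $l>s$. In that case all its divisors are chosen at random, and Chernoff's inequality bounds the probability by $e^{-N/(6n_0)}$. So each failure has probability exponentially small in $N$, uniformly in $j$. Each is mutually independent of all but at most $N^2$ of the others. For large $N$ the Lov\'asz Local Lemma \cite[Chapter 5]{AS} gives $\mathcal P$.

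Each element of $\mathcal P$ has $N$ multiples of degree $j$. So any $i$ elements of $\mathcal P$ have together at least $iN/s\ge in_0$ multiples. By Hall's marriage theorem we may assign $n_0$ multiples to each element of $\mathcal P$, disjointly. Assign each remaining monomial to any of its divisors in $\mathcal P$.
\end{proof}

We fix this $N$, and give each $x_\nu$ degree one.

\begin{proposition}\label{polyprop}
The space $F_e(A[x_1,\ldots,x_N])$ is regular for every $e\ge0$.
\end{proposition}
\begin{proof}
The case $e=0$ is clear. For $e\ge1$ we have $F_e=\bigoplus_{|\alpha|\le e}A_{\le e-|\alpha|}\,x^\alpha$. Partition the monomials $x^\alpha$ into the block $\{1,x_1,\ldots,x_N\}$ and the blocks of Lemma~\ref{partitionlem}. On each block choose a symmetric matrix $(\mu_{\alpha\beta})$ over $A^*$ that is nondegenerate on the corresponding summand of $F_e$. This is possible by Lemma~\ref{matrixlem}, except when the summand is a sum of copies of $A$, where a diagonal matrix will do.

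Consider the quadratic form $q(v)=\sum v_\nu^2+(\sum v_\nu)^2$ on $\mathbb Z^N$. If $\alpha,\beta$ lie in one block, then $\alpha-\beta$ is zero, or plus or minus a standard basis vector, or a difference of two such vectors. In each case $\pm(\alpha-\beta)$ are the only minima of $q$ in their class modulo $2\mathbb Z^N$. So if $\alpha'+\beta'=\alpha+\beta$ and $\{\alpha',\beta'\}\ne\{\alpha,\beta\}$, then
\begin{equation}\label{convexeq}
q(\alpha')+q(\beta')-q(\alpha)-q(\beta)=\tfrac12\bigl(q(\alpha'-\beta')-q(\alpha-\beta)\bigr)>0.
\end{equation}
In particular, distinct unordered pairs taken within blocks have distinct sums. We may therefore define a functional by
\[
\phi(fx^{\alpha+\beta})=\eps^{-q(\alpha)-q(\beta)}\mu_{\alpha\beta}(f)\qquad(f\in A,\ \ \alpha,\beta\text{ in one block}),
\]
and $\phi(fx^\gamma)=0$ for all other $\gamma$. Rescale each $x^\alpha$ by $\eps^{q(\alpha)}$. By \eqref{convexeq} the matrix of $\phi$ on $F_e$ becomes polynomial in $\eps$. At $\eps=0$ it is block diagonal with nondegenerate blocks, so it is nondegenerate for general $\eps$.
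\end{proof}

Once we impose equations on the $x_\nu$, this proposition controls only small $e$. The next two subsections deal with large $e$.

\subsection{A union of lines}
Put $n=n_0$ and
\[
T=\F[v,y]\Big/\Bigl(\prod_{p=1}^n(v-py-p^2)\Bigr),\qquad \deg v=\deg y=\sigma.
\]
This is the coordinate ring of $n$ lines, each parametrized by $y$. The lines $p$ and $q$ meet at $y=-p-q$, so no three are concurrent. Let $T_j$ be the image of the polynomials of ordinary degree at most $j$.

Given nonempty finite sets $\Gamma_1,\ldots,\Gamma_\nu\subset\F$, define
\[
\Lambda_\nu=(A\otimes T)[x_1,\ldots,x_\nu]/(P_{\Gamma_1}(x_1),\ldots,P_{\Gamma_\nu}(x_\nu)),\qquad P_\Gamma(x)=\prod_{c\in\Gamma}(x-c).
\]
A \emph{branch} $b$ is a choice of a line and of a point of $\Gamma_1\times\cdots\times\Gamma_\nu$. An element $f\in\Lambda_\nu$ is determined by its restrictions $f_b\in A[y]$ to the branches. If $f\in F_{\sigma j}(\Lambda_\nu)$, then $f_b$ has degree at most $j$ in $y$. Its coefficient of $y^j$ is a scalar, which depends only on the line $p$ of $b$. We denote this scalar by $\lambda_p(f)$.

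\begin{definition}
We say that $\Lambda_\nu$ is \emph{good in degree $e$} if $F_e(\Lambda_\nu)$ is regular and, in case $\sigma$ divides $e$, each of its hyperplanes $\ker\lambda_p$ is regular.
\end{definition}

The interpolation sets in the next proof are of the kind used by K.~C.~Chung and T.~H.~Yao \cite{CY}.

\begin{lemma}\label{lineslem}
The algebra $\Lambda_0=A\otimes T$ is good in every degree $e\ge\sigma(n-1)$.
\end{lemma}
\begin{proof}
Write $e=\sigma j+a$ with $0\le a<\sigma$, so that $j\ge n-1$. Let $\lc\colon T_j\to\F^n$ record the coefficients of $y^j$ on the $n$ lines. It is surjective with kernel $T_{j-1}$, and we extend it $A$-linearly. Then $F_e(\Lambda_0)=\lc^{-1}(E)\subset A\otimes T_j$, where $E=A_{\le a}^n$. When $a=0$, the hyperplane $\ker\lambda_p$ has the same description, with the $p$-th summand of $E$ replaced by $0$. With respect to $\int\sum f_pg_p$, and up to the order of summands, in these two cases
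\begin{equation}\label{perpeq}
E^\perp=A_{\le\sigma-1-a}^{\,n}\qquad\text{and}\qquad E^\perp=A\oplus A_{\le\sigma-1}^{\,n-1}.
\end{equation}

Let $X$ consist of the $\binom n2$ nodes and $j+2-n\ge1$ further $\F$-points on each line. Each line contains $j+1$ points of $X$, so evaluation $T_j\to\F^X$ is injective. Both spaces have dimension $n(j+1)-\binom n2$, so it is bijective. For $\xi\in X$, let $t_\xi\in\F^n$ be the image under $\lc$ of the function that is $1$ at $\xi$ and $0$ on the rest of $X$. The $p$-th entry of $t_\xi$ is nonzero exactly when $\xi$ lies on line $p$. Hence the matrices $t_\xi t_\xi^T$ span all symmetric $n\times n$ matrices over $\F$.

For units $w_\xi\in A$, the functional $\phi(f)=\int\sum_\xi w_\xi^{-1}f(\xi)$ is nondegenerate on $A\otimes T_j\cong A^X$. For $c\in A^n$, let $g_c\in A\otimes T_j$ have the values $w_\xi(t_\xi\cdot c)$. Then $\phi(fg_c)=\int\lc(f)\cdot c$. So $c\mapsto g_c$ identifies $E^\perp$ with the orthogonal complement of $\lc^{-1}(E)$, and
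\[
\phi(g_cg_{c'})=\int c^T\Bigl(\sum_\xi w_\xi\, t_\xi t_\xi^T\Bigr)c'.
\]
For general $w_\xi$ the matrix in parentheses is a general symmetric matrix over $A\cong A^*$. By \eqref{perpeq} and Lemma~\ref{matrixlem}, $\phi$ is nondegenerate on the orthogonal complement of $\lc^{-1}(E)$. It is therefore nondegenerate on $\lc^{-1}(E)$.
\end{proof}

\subsection{Adjoining a grid}
It is essential that the bound in the following proposition does not depend on the sets $\Gamma_i$.

\begin{proposition}\label{gridprop}
For each $\nu\ge0$ there is an $L_\nu$ such that, for all $\Gamma_1,\ldots,\Gamma_\nu$, the algebra $\Lambda_\nu$ is good in every degree $e\ge L_\nu$.
\end{proposition}
\begin{proof}
We use induction on $\nu$, starting from Lemma~\ref{lineslem}. Write $\Lambda'=\Lambda_{\nu-1}$, $F'_e=F_e(\Lambda')$ and $x=x_\nu$. For a finite set $\Gamma\subset\F$ put
\[
W(\Gamma,e)=F_e\bigl(\Lambda'[x]/(P_\Gamma)\bigr)\subset(\Lambda')^\Gamma.
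\]
Evaluation at $c\in\Gamma$ maps $W(\Gamma,e)$ onto $F'_e$, with kernel $(x-c)W(\Gamma\setminus c,e-1)$. Since $x-c$ is a unit on $\Gamma\setminus c$, \eqref{peeleq} gives
\begin{equation}\label{monoeq}
\df W(\Gamma,e)\le\df W(\Gamma\setminus c,e-1)\qquad\text{for }e\ge L_{\nu-1}.
\end{equation}
If $\sigma\mid e$, then $\lambda_p$ factors through evaluation at $c$. So \eqref{monoeq} remains true with the hyperplane $\ker\lambda_p\subset W(\Gamma,e)$ on the left.

\smallskip\noindent{\bf Claim.} Let $e'\ge L_{\nu-1}$, and let $e=\sigma j>2e'$. Let $\Gamma=\Gamma'\sqcup\Delta$ with $|\Delta|=e-e'$. If $\delta=\df W(\Gamma',e')$ is positive, then $\df W(\Gamma,e)<\delta$.

\smallskip\noindent{\it Proof of Claim.} Put $V=W(\Gamma,e)$. Restriction to $\Delta$ maps $V$ onto $W(\Delta,e)$, with kernel $V'=P_\Delta(x)W(\Gamma',e')$. By repeated use of \eqref{monoeq}, the space $W(\Delta,e)$ and its hyperplanes $\ker\lambda_p$ are regular. So a general functional $\psi$ supported on $\Delta$ has radical $V'$ on $V$, and satisfies $\psi^{-1}(\lambda_p,\lambda_p)\ne0$ for all $p$.

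Choose a functional $\phi$ of corank $\delta$ on $V'$, and an $h\ne0$ in its radical there. Take a branch $b$, on a line $p$, with $h_b\ne0$. The $A$-module generated by $h_b$ has nonzero socle. So there is a $g\in A$ with $gh_b=\omega\,\eta(y)$, where $\omega\in A_\sigma$, $\int\omega=1$, and $\eta\in\F[y]$ is monic, say of degree $l$. Define a functional on $\Lambda'[x]/(P_\Gamma)$ by
\[
\chi(f)=\text{the coefficient of $y^{l+j}$ in }\textstyle\int gf_b .
\]
On every branch, the elements of $V'$ have $y$-degree at most $e'/\sigma<j/2$. So $\chi$ vanishes on $V'\cdot V'$. For $f\in V$ we have $\int gh_bf_b=\eta\bar f_b$, and hence $\chi(hf)=\lambda_p(f)$.

Thus $\phi+t\chi$ gives the same form on $V'$ as $\phi$. Its pairing with $h$ is $\lambda+t\lambda_p$, where $\lambda(f)=\phi(hf)$. The polynomial $\psi^{-1}(\lambda+t\lambda_p,\lambda+t\lambda_p)$ in $t$ has a nonzero quadratic term. For general $t$, Lemma~\ref{schurlem} proves the Claim.

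\smallskip
Now let $e_0=L_{\nu-1}$, and let $e_{i+1}$ be the least multiple of $\sigma$ greater than $2e_i$. Put $\kappa=\dim F_{e_0}(A[v,y,x_1,\ldots,x_\nu])$. We show that $W(\Gamma,e)$ is regular for all $\Gamma$ when $e\ge e_\kappa$. If $|\Gamma|\le e-e_0$, this follows from \eqref{monoeq} alone. Otherwise remove $e-e_0$ points of $\Gamma$ to obtain $\Gamma'$, so that $\df W(\Gamma',e_0)\le\kappa$. Put the points back one at a time, raising the degree by one each time. By \eqref{monoeq} the defect never increases. By the Claim it drops between the degrees $e_i$ and $e_{i+1}$, unless it is already zero. So it is zero in degree $e$.

By \eqref{monoeq} for the hyperplanes, we may take $L_\nu=e_\kappa+1$.
\end{proof}

Fix $m>2L_N$, and let $\Lambda=\Lambda_N$ with all $\Gamma_i=\{1,\ldots,m\}$.

\begin{proposition}\label{allprop}
The space $F_e(\Lambda)$ is regular for every $e\ge0$.
\end{proposition}
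\begin{proof}
By Proposition~\ref{gridprop} we may assume $e<L_N$. Write $\Lambda=G\otimes T$, where $G$ is the quotient of $A[x_1,\ldots,x_N]$ by the $P_{\Gamma_i}(x_i)$. As $2e<m$, the space $F_{2e}(A[x_1,\ldots,x_N])$ injects into $G$, so each functional on it extends to $G$. By Proposition~\ref{polyprop}, $F_{e'}(G)$ is regular for all $e'\le e$.

Choose a basis $g_1,g_2,\ldots$ of $T_{\lfloor e/\sigma\rfloor}$ adapted to the filtration $T_0\subset T_1\subset\cdots$, with $g_i$ of ordinary degree $d_i$. After subtracting earlier basis elements from later ones, we can choose $\F$-points $\xi_1,\xi_2,\ldots$ on the lines with $g_i(\xi_i)\ne0$ and $g_i(\xi_l)=0$ for $l<i$. We have $F_e(\Lambda)=\bigoplus_iF_{e-\sigma d_i}(G)\,g_i$. Evaluation at the $\xi_i$ is an algebra map to a product of copies of $G$. It embeds $F_e(\Lambda)$ in triangular form, with the regular spaces $F_{e-\sigma d_i}(G)$ on the diagonal. Now apply \eqref{peeleq} repeatedly.
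\end{proof}

\subsection{The Lefschetz element}
For $M\ge1$ let $D_M=\Lambda/\bigl((y-1)\cdots(y-M)\bigr)$. The nodes have negative $y$-coordinate, so $D_M=A\otimes\F^Z$ for a finite set $Z$. The leading forms of the equations form a regular sequence, and the associated graded algebra of $D_M$ is
\[
A[v,y,x_1,\ldots,x_N]\Big/\Bigl(\prod_p(v-py),\ y^M,\ x_1^m,\ldots,x_N^m\Bigr).
\]
This is Gorenstein of socle degree $s_0+\sigma(M-1)$, where $s_0=\sigma n+N(m-1)$. We take
\[
M=4s_0+1,\qquad D=D_M,\qquad s=s_0+\sigma(M-1).
\]

\begin{lemma}\label{closelem}
The space $F_e(D)$ is regular for $0\le e\le s/2$.
\end{lemma}
\begin{proof}
Suppose $e\ge s_0$. Evaluation at $y=M$ maps $F_e(D_M)$ onto all of $\Lambda/(y-M)$, which is a product of copies of $A$ and so is regular. The kernel is $(y-M)F_{e-\sigma}(D_{M-1})$. By \eqref{peeleq} we may replace $(M,e)$ by $(M-1,e-\sigma)$.

After at most $(M+1)/2$ such steps we reach a pair $(M',e')$ with $0\le e'<s_0$ and $M'\ge2s_0$. Then $F_{2e'}(\Lambda)$ injects into $D_{M'}$, so $F_{e'}(D_{M'})$ is regular by Proposition~\ref{allprop}.
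\end{proof}

\begin{proposition}\label{balancedprop}
A standard graded balanced Gorenstein algebra $A$ has a SL admissible extension $A[y_1,\ldots,y_r]/(g_1,\ldots,g_r)$ with all $y_i$ of degree one. The number $r$ and the degrees of the $g_i$ depend only on the Hilbert function of $A$.
\end{proposition}
\begin{proof}
The case $A=\F$ is trivial, so we keep the notation above and write $F_e=F_e(D)$. Let $\rho\in D^*$ have kernel $F_{s-1}$. The associated graded algebra of $D$ is Gorenstein, so the pairing $\rho(fg)$ is perfect and $F_e^\perp=F_{s-1-e}$. Every functional on $D$ has the form $f\mapsto\rho(uf)$, and it is nondegenerate on $F_e$, for $u$ a unit, exactly when $uF_e\cap F_{s-1-e}=0$. We apply Lemma~\ref{closelem} to both $u$ and $u^{-1}$, and find that a general unit $u$ satisfies
\begin{equation}\label{uniteq}
F_e\cap uF_{s-1-e}=0\qquad\text{for all }e.
\end{equation}

Let $R=\bigoplus_eF_ez^e$ be the Rees algebra. It is the quotient of $A[v,y,x_1,\ldots,x_N,z]$ by the $N+2$ homogenized equations of $D$. Thus $R=A\otimes R_Z$, where $R_Z$ is the Rees algebra of $\F^Z$. Put $d=s+1$ and $C=R/(uz^d)$. The element $uz^d$ is a nonzerodivisor on $R$, and its image is a nonzerodivisor on $R_Z$. So $C$ is a free extension of $A$ with complete intersection fiber $B=R_Z/(\bar uz^d)$, and $C$ is Gorenstein of socle degree $j_C=s+d-1$.

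For $e\le j_C/2$ we have $e<d$ and $j_C-e\ge s$. Hence $\times z^{j_C-2e}\colon C_e\to C_{j_C-e}$ is the natural map
\[
F_e\longrightarrow D/uF_{s-1-e}.
\]
It is injective by \eqref{uniteq}, so bijective. Therefore $C$ is SL, with Lefschetz element $z$.

This argument used only \eqref{uniteq} and $d>s$. Every subspace of $\F^Z$ is regular and $\bar u$ is general, so the argument also applies to $\F^Z$, with $s-\sigma$ in place of $s$. Thus $B$ is SL, and $C$ is admissible.

Finally we adjoin $\sigma$-th roots of $v$ and $y$, and use them as variables in place of $v$ and $y$. The result is admissible over $A$, and it is SL by Theorem~\ref{HWthm}.
\end{proof}

\begin{theorem}\label{mainthm}
For a graded Artinian Gorenstein algebra $A$ the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $A$ has a SL free extension with symmetric Hilbert function.
\item $A$ has a standard graded SL free extension whose fiber is a SL complete intersection.
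\item $A$ is stable.
\end{enumerate}
The extension in {\rm (ii)} may be taken to be admissible.
\end{theorem}
\begin{proof}
An extension as in (ii) has symmetric Hilbert function, so (ii) implies (i). By Proposition~\ref{necprop}, (i) implies (iii). Assume (iii). By Lemma~\ref{rootlem}, a sequence of root extensions of $A$ is standard graded and stable. By Proposition~\ref{cubeprop}, a further admissible extension is standard graded and balanced. We apply Proposition~\ref{balancedprop} to it and compose these admissible extensions.
\end{proof}

\section{Applications and examples}
\subsection{Complete intersections}
That a form of degree $d$ is the $d$-th power of a matrix of linear forms is a classical fact about generalized Clifford algebras; see \cite{Ch,BH}. Commuting linear forms with noncommutative coefficients also underlie the proof of the Eisenbud--Green--Harris conjecture in \cite{OAI}. The next lemma is an elementary use of the same idea, and does not depend on that work.

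\begin{lemma}\label{CIlem}
A standard graded Artinian complete intersection is balanced.
\end{lemma}
\begin{proof}
Let $A=S/(f_1,\ldots,f_c)$, where $S=\F[x_1,\ldots,x_c]$ and $\deg f_i=d_i$. Write a form $f$ of degree $d$ as $\sum_jc_j\ell_j^d$, with $c_j\in\F^*$ and $\ell_j$ linear. Let $\zeta$ be a primitive $d$-th root of unity. The $\F(\zeta)$-algebra with generators $e_j$ and relations $e_j^d=c_j$ and $e_ie_j=\zeta e_je_i$ for $i<j$ is nonzero and finite dimensional. The $\zeta$-binomial theorem gives $(\sum\ell_j\otimes e_j)^d=f$.

Let $E$ be the tensor product over $\F$ of these algebras for $f_1,\ldots,f_c$. We obtain commuting elements $T_i\in S_1\otimes E$ with $T_i^{d_i}=f_i$. Left multiplication makes $S\otimes E$ a graded module over a polynomial ring $\F[T_1,\ldots,T_c]$. This module is finite and free over $\F[T_1^{d_1},\ldots,T_c^{d_c}]$, because $S$ is finite and free over $\F[f_1,\ldots,f_c]$. So it is maximal Cohen--Macaulay, hence free, over $\F[T_1,\ldots,T_c]$. Its Hilbert series $(\dim E)/(1-t)^c$ shows that a basis lies in degree zero. Therefore
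\[
A\otimes E\cong\bigl(\F[T_1,\ldots,T_c]/(T_1^{d_1},\ldots,T_c^{d_c})\bigr)^{\dim E}
\]
as graded $\F[T_1,\ldots,T_c]$-modules. Monomial complete intersections are SL \cite{St}. So there is an $L\in S_1\otimes E$ such that $L^{j_A-2a}$ is injective on $A_a\otimes E$ for $a<j_A/2$. For each graded ideal $J$, it maps $J_a\otimes E$ into $J_{j_A-a}\otimes E$.
\end{proof}

\begin{theorem}\label{CIthm}
Every graded Artinian complete intersection $A$ has a free extension $C$ such that $C$ and its fiber are standard graded SL complete intersections. In particular, $A$ is stable.
\end{theorem}
\begin{proof}
Root extensions make $A$ into a standard graded complete intersection. Apply Lemma~\ref{CIlem} and Proposition~\ref{balancedprop} to it. The composite is an admissible extension of $A$, hence a complete intersection. The last statement follows from Proposition~\ref{necprop}.
\end{proof}

The theorem requires no hypothesis on the Hilbert function of $A$. For example, it applies to all the relative coinvariant algebras of pairs of complex reflection groups studied in \cite{IMM,MCIM}, whose Hilbert functions need not be unimodal.

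\begin{corollary}\label{descentcor}
The following statements are equivalent.
\begin{enumerate}[\rm (a)]
\item Every standard graded Artinian complete intersection is SL.
\item Whenever $A,B,C$ are standard graded Artinian complete intersections, $C$ is a free extension of $A$ with fiber $B$, and $B$ and $C$ are SL, the base $A$ is SL.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (a) implies (b), and Theorem~\ref{CIthm} gives the converse.
\end{proof}

\begin{corollary}\label{generalcor}
Given degrees $d_1,\ldots,d_c$, there are degrees $e_1,\ldots,e_r$ with the following property. Let $f_1,\ldots,f_c$ be any regular sequence of degrees $d_1,\ldots,d_c$ in a standard graded polynomial ring $S$ in $c+r$ variables. Then $S/(f_1,\ldots,f_c,g_1,\ldots,g_r)$ is SL for general forms $g_i$ of degrees $e_i$.
\end{corollary}
\begin{proof}
Take $r$ and the $e_i$ from Proposition~\ref{balancedprop}, for the Hilbert function of an Artinian complete intersection of degrees $d_1,\ldots,d_c$. Choose coordinates $x_1,\ldots,x_c$, $y_1,\ldots,y_r$ such that $A=\F[x]/(f(x,0))$ is Artinian. By Lemma~\ref{CIlem} and Proposition~\ref{balancedprop}, there are forms $g_i$ such that $(f(x,\eps y),g(x,y))$ defines a SL complete intersection for $\eps=0$. This is an open condition on the forms. So it holds for some $\eps\ne0$, hence for $(f(x,y),g(x,y/\eps))$, and hence for $f$ together with general forms.
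\end{proof}

\subsection{Examples via Macaulay duality}
Let $A$ be standard graded Gorenstein of socle degree three. For $J\ne0,A$ we have
\[
S_J=1+t+t^2-(\dim J_1-\dim J_2)\,t.
\]
So $A$ satisfies the conditions of Theorem~\ref{mainthm} if and only if
\begin{equation}\label{cubiceq}
\dim A_1U\ge\dim U-2\qquad\text{for every subspace }U\subset A_1.
\end{equation}

\begin{example}[$B$ and $C$ are SL, but $A$ is not]\label{perazzoex}
Let $A$ have as Macaulay dual generator the Perazzo cubic $Y_1X_1^2+Y_2X_1X_2+Y_3X_2^2$. Its Hilbert function is $(1,5,5,1)$, and a general linear form has a one-dimensional kernel on $A_1$ \cite[\S 3.2]{IMM}. So $A$ is not SL, but \eqref{cubiceq} holds. In \cite{IMM} this algebra is the fiber of a SL free extension. By Theorem~\ref{mainthm} it is also the base of one, with SL fiber and with all three algebras standard graded. Thus statement (b) of Corollary~\ref{descentcor} is false for Gorenstein algebras.
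\end{example}

\begin{example}[No Gorenstein free extension is SL]\label{unstableex}
Let $A$ have dual generator $\sum_{1\le i\le j\le3}Y_{ij}X_iX_j$, so that its Hilbert function is $(1,9,9,1)$. The span $U$ of the six variables $y_{ij}$ has $\dim A_1U=3$, and \eqref{cubiceq} fails. No free extension of $A$ with symmetric Hilbert function is SL, whatever its fiber and grading.
\end{example}

\end{document}
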